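\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Unipotent varieties and nilpotent cones in bad characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
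For a connected reductive group $G$ over an algebraically closed field of
characteristic $p>0$, we prove that the unipotent variety and the nilpotent cone
are isomorphic as abstract varieties if and only if $p$ is good for $G$ and does
not divide the order of the fundamental group of the derived group. This answers a
question of Humphreys. In bad characteristic the two varieties differ even after
perfection. The obstruction is an Artin--Schreier cover of the regular unipotent
class that does not extend to the unipotent variety, whereas every such cover on the
nilpotent side extends.

For $G$ simply connected we prove more: in bad characteristic the unipotent variety
is not isomorphic to any cone, and its singularity at the identity is not
quasi-homogeneous. Here we correct a hypothetical grading to one that is compatible
with a maximal torus and with the Weyl group, and then apply the same obstruction.
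\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be a
connected reductive group over $k$ with Lie algebra $\g$ and derived group
$G_{\der}$. Write $\U\subset G$ for the variety of unipotent elements and
$\N\subset\g$ for the variety of nilpotent elements, both with their reduced
structure. Over the complex numbers the exponential identifies $\N$ with $\U$.
Springer \cite{Sp69} found a $G$-equivariant substitute in characteristic $p$, for
$G$ simply connected and $p$ outside the following list.

\begin{defn}
The prime $p$ is \emph{bad} for $G$ if the root system of $G$ has a component of one
of these types:
\begin{equation*}
\begin{cases}
\text{any type other than } A_n & \text{when } p=2\\
G_2,\ F_4,\ E_6,\ E_7,\ E_8 & \text{when } p=3\\
E_8 & \text{when } p=5.
\end{cases}
\end{equation*}
Otherwise $p$ is \emph{good} for $G$.
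\end{defn}

Springer's maps and their refinements \cite{BR85,So18,Co22} are the usual means of
passing between a group and its Lie algebra. It is well known that there is no
equivariant isomorphism $\U\cong\N$ at a bad prime. Humphreys \cite{Hu} asked
whether equivariance is the only problem:
\begin{itemize}
\item[] \textbf{If $p$ is bad for $G$, can $\U$ and $\N$ be isomorphic as
varieties, once the action of $G$ is forgotten?}
\end{itemize}
The answer is no, for every group and every bad prime.

\begin{thm}\label{thm:main}
$\U\cong\N$ as $k$-varieties if and only if $p$ is good for $G$ and does not divide
the order of $\pi_1(G_{\der})$.
\end{thm}

Here $\pi_1(G_{\der})$ is the scheme-theoretic kernel of the simply connected cover
of $G_{\der}$. At a bad prime the difference survives all purely inseparable
modifications. For an affine variety $X$, write $X_{\perf}$ for the spectrum of the
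direct limit of $\OO(X)$ under Frobenius.

\begin{thm}\label{thm:perf}
$\U_{\perf}\cong\N_{\perf}$ as schemes if and only if $p$ is good for $G$. If $p$ is
bad, then $\U_{\perf}$ is also not isomorphic to the perfection of the nilpotent cone
of $\g^*$.
\end{thm}

One might still hope for some other graded model of $\U$. Call an affine variety a
\emph{cone} if its coordinate ring has a grading $A=\bigoplus_{d\geq0}A_d$ with
$A_0=k$. Call a complete local $k$-algebra \emph{quasi-homogeneous} if it is
isomorphic to the completion $\prod_d A_d$ of a finitely generated graded algebra of
this form.

\begin{thm}\label{thm:cone}
Let $G$ be semisimple and simply connected. The following are equivalent:
\begin{itemize}
\item[(1)] $p$ is good for $G$;
\item[(2)] $\U$ is a cone;
\item[(3)] the completed local ring of $\U$ at the identity is quasi-homogeneous.
\end{itemize}
\end{thm}

The starting point is Springer's discovery \cite{Sp66} that, in bad characteristic,
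the centralizer of a regular unipotent element has a component group of order
divisible by $p$. This produces a connected \'etale $\Z/p$-cover $P$ of the regular
class. The mere existence of such a cover says nothing about an abstract isomorphism,
since in characteristic $p$ even the affine line has infinitely many. What
distinguishes $P$ is that it does not extend to $\U$.

A cover of an open subset with complement of codimension two extends exactly when a
certain Frobenius-fixed class in $H^1(\OO)$ vanishes. Frobenius multiplies weights by
$p$, so this class has weight zero for \emph{every} torus acting on the variety. The
nilpotent cone has one more torus action than $\U$, by scaling, and this forces the
class to vanish. For Theorem~\ref{thm:cone} we show that an arbitrary grading can be
modified until it plays the part of scaling.

The positive directions of the three theorems are classical; see
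\cite[Theorem 1.1]{Co22} and, for isogenies, the appendix of \cite{Mc03}. The closest
negative results concern the case where $p$ divides the order of $\pi_1(G_{\der})$.
Sobaje \cite{So18}, with input from Serre and Taylor, discusses the failure of
Springer isomorphisms in that case. Cotner \cite[Section 5.4]{Co26} shows that $\U$
and $\N$ then have different Picard groups, at least when $\N$ is normal, and
Proposition~\ref{prop:picard} below is a version of his argument. These results do
not apply to simply connected groups, and in particular not to $G_2$, $F_4$ or $E_8$.
Our contribution is the case of bad primes.

For surfaces, wild covers have been used to separate singularities of the same Dynkin
type since Artin \cite{Ar77}. See \cite{LMM} for their description by Frobenius on
local cohomology, and the introduction of \cite{SB} for the rational double points
that occur on the unipotent variety of $E_8$. We do not need to identify any of these
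surface singularities.

\bigskip
\noindent\textbf{Open questions}

We leave the following problems open.
\begin{itemize}
\item[(1)] In bad characteristic, which closures of unipotent classes are cones?
\item[(2)] For $G$ simply connected and $p$ bad, can $\U_{\perf}$ be the perfection
of a cone?
\end{itemize}

\bigskip
\noindent\textbf{Dependence on the literature}

Beyond standard facts about algebraic groups and \'etale covers, we use only the three
theorems quoted in Section~\ref{ss:regular}. The bad primes enter through
Theorem~\ref{thm:springer}, after which the arguments are independent of the type of
$G$. We make no assumption on the normality of $\N$ or on its orbits, and no step uses
a computer.

\bigskip
\noindent\textbf{Organization of the paper}

Section~\ref{sec:background} collects facts on regular elements and proves three
lemmas on covers and torus actions. Section~\ref{sec:correct} shows how to correct a
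grading on the completed local ring of $\U$. Section~\ref{sec:covers} constructs the
obstruction on $\U$ and shows that it is absent on $\N$. Theorems~\ref{thm:main} and
\ref{thm:perf} are proved in Section~\ref{sec:compare}, which does not depend on
Section~\ref{sec:correct}. Theorem~\ref{thm:cone} is proved in
Section~\ref{sec:cones}.

\section{Background}\label{sec:background}

Varieties are integral. An open subset is \emph{big} if its complement has codimension
at least two. If a torus $S$ acts on a variety, we say a function $f$ has
\emph{degree} $\chi$ if $f(sx)=\chi(s)f(x)$.

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with roots $\Phi$,
positive roots $\Phi^+$, simple roots $\Delta$ and Weyl group $W$. Put
$\ell:=|\Phi^+|$. Let $U^+$ and $U^-$ be the unipotent radicals of $B$ and of the
opposite Borel subgroup. Then $\OO(U^+)=k[x_\beta:\beta\in\Phi^+]$, where $x_\beta$ has
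degree $\beta$ for the conjugation action of $T$. Set
\begin{equation*}
x:=\prod_{\alpha\in\Delta}x_\alpha,\qquad U^+_{\reg}:=\{x\neq0\}\subset U^+,\qquad
R^+:=k[[x_\beta:\beta\in\Phi^+]].
\end{equation*}

\subsection{Regular unipotent elements}\label{ss:regular}

\begin{thm}[{\cite[Sections 3, 6, 8]{St65}, \cite[III.1]{SS70}}]\label{thm:steinberg}
Let $G$ be semisimple and simply connected.
\begin{itemize}
\item[(1)] $\U$ is normal, and is a scheme-theoretic fibre of the adjoint quotient
$G\to G/\!/G$.
\item[(2)] The regular unipotent elements form one conjugacy class $\U_{\reg}$, which
is a big open subset of $\U$.
\item[(3)] $\U_{\reg}\cap U^+=U^+_{\reg}$. An element $u$ of this set lies in no Borel
subgroup other than $B$, and $Z_G(u)=Z(G)\times Z_{U^+}(u)$ on $k$-points.
\end{itemize}
\end{thm}

By (2) and (3), $U^+_{\reg}$ is a single $B$-orbit.

\begin{thm}[{\cite[Theorem 4.12]{Sp66}, \cite[III.1.14]{SS70}}]\label{thm:springer}
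Let $G$ be semisimple, let $p$ be bad, and let $u\in U^+_{\reg}$. Then $u$ does not lie
in the identity component of $Z_{U^+}(u)$.
\end{thm}

\begin{thm}[{\cite{Sp69}, \cite[Theorem 1.1]{Co22}}]\label{thm:iso}
If $p$ is good and does not divide the order of $\pi_1(G_{\der})$, then there is a
$G$-equivariant isomorphism $\U\cong\N$.
\end{thm}

\subsection{Torsors and weights}

From now on \emph{torsor} means \'etale $\Z/p$-torsor. A torsor on a connected scheme
is either connected or trivial. We use the following standard facts.
\begin{itemize}
\item Two torsors on a normal integral scheme that agree on a dense open subset are
isomorphic.
\item A torsor on a big open subset of a smooth variety extends to the whole variety
(purity, \cite[X.3.1]{SGA1}).
\item A universal homeomorphism, such as $X_{\perf}\to X$, identifies the open subsets
of its source and target and the torsors on them \cite[VIII.1.1]{SGA4}.
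\item A finite bijective morphism of varieties is a universal homeomorphism, and so
induces an isomorphism of perfections \cite[Lemma 3.8]{BS17}.
\end{itemize}

Write $\wp(f):=f^p-f$ and let $F$ be the Frobenius map on $H^1(V,\OO)$. For a
$k$-scheme $V$, Artin--Schreier theory gives an exact sequence
\begin{equation}\label{eq:AS}
0\longrightarrow\OO(V)/\wp\,\OO(V)\longrightarrow H^1_{\text{\'et}}(V,\Z/p)
\overset{\mathrm{cl}}{\longrightarrow}H^1(V,\OO)^{F}\longrightarrow0.
\end{equation}
On an affine cover $\{V_i\}$, a torsor $Q$ is given by equations $\wp(y_i)=f_i$ and
gluing data $y_i-y_j=v_{ij}$. The class $\mathrm{cl}(Q)$ is that of the cocycle
$(v_{ij})$. If a group acts on $V$, a torsor is \emph{equivariant} if it is equipped
with a lift of the action that commutes with $\Z/p$.

\begin{lem}\label{lem:weights}
Let $S$ be a torus and let $V$ be an $S$-stable open subset of an affine $S$-variety.
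\begin{itemize}
\item[(1)] Every $v\in H^1(V,\OO)^F$ is the class of an $S$-equivariant torsor.
\item[(2)] An $S$-equivariant torsor $Q$ with $\mathrm{cl}(Q)=0$ is given by an
equation $\wp(y)=f$ with $f\in\OO(V)^S$.
\item[(3)] Suppose $\OO(V)^S=k$. Then two $S$-equivariant torsors with the same class
are isomorphic as torsors. If $V$ is also affine, every $S$-equivariant torsor is
trivial.
\end{itemize}
\end{lem}

\begin{proof}
(1) Cover $V$ by the nonvanishing loci of finitely many homogeneous functions on the
ambient affine variety. The \v Cech complex is then graded by the characters of $S$,
and $F$ multiplies degrees by $p$. Let $\Sigma$ be the finite set of degrees occurring
in $v$. From $v=F(v)$ we get $\Sigma\subset p\Sigma$, so $\Sigma\subset\{0\}$. Choose a
cocycle $(v_{ij})$ of degree zero representing $v$. Then $\wp(v_{ij})=f_i-f_j$ for some
$f_i$, which we may replace by their components of degree zero. These data define a
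torsor with class $v$, on which $S$ acts by fixing each $y_i$.

(2) Let $\sigma$ generate $\Z/p$. By \eqref{eq:AS} there is $y\in\OO(Q)$ with
$\sigma(y)=y+1$. Since $\sigma$ commutes with $S$, the component $y_0$ of degree zero
also satisfies $\sigma(y_0)=y_0+1$. Hence $f:=\wp(y_0)$ lies in $\OO(V)^S$, and $y_0$
identifies $Q$ with the torsor $\wp(y)=f$.

(3) The difference of two equivariant torsors is equivariant. Now apply (2), noting
that $\wp$ is surjective on $k$ and that $H^1(V,\OO)=0$ for $V$ affine.
\end{proof}

We also need a formal version.

\begin{lem}\label{lem:formal}
Let $A=\bigoplus_{d\geq0}A_d$ be a finitely generated normal domain with $A_0=k$, on
which $T$ acts preserving the grading. Let $V\subset\Spec A$ be a big open subset
stable under $T\times\Gm$, and let $\widehat V$ be its preimage in $\Spec R$, where
$R=\prod_dA_d$. Then every torsor on $\widehat V$ is the pullback of a
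$(T\times\Gm)$-equivariant torsor on $V$.
\end{lem}

\begin{proof}
Put $H:=H^1(V,\OO)=\bigoplus_{d\in\Z}H_d$. By flat base change,
$\OO(\widehat V)=R$ and $H^1(\widehat V,\OO)=H\otimes_AR$. The module $H$ is the union
of its finitely generated graded submodules $H'$, and $H'\otimes_AR=\prod_dH'_d$. So
$H\otimes_AR$ embeds in $\prod_dH_d$, and Frobenius sends $\sum v_d$ to
$\sum F(v_d)$.

If $\sum v_d$ is fixed, then $v_d=0$ for $p\nmid d$ and $v_{pd}=F(v_d)$ for all $d$.
Hence $v_d=0$ for $d\neq0$. Therefore the class of any torsor on $\widehat V$ comes
from $H^F$, and so from an equivariant torsor on $V$ by Lemma~\ref{lem:weights}(1). By
Hensel's lemma $\wp$ is surjective on $R$, so \eqref{eq:AS} shows that a torsor on
$\widehat V$ is determined by its class.
\end{proof}

The next lemma is the place where a second grading is used.

\begin{lem}\label{lem:borel}
Let $c:\Phi\to\Z_{>0}$ be $W$-invariant. Let $T\times\Gm$ act on an affine space $E$
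with coordinates $y_\beta$ of degree $(\beta,c_\beta)$, for $\beta\in\Phi^+$. Let
$E_{\reg}$ be the open subset where $y_\alpha\neq0$ for all $\alpha\in\Delta$. Then
every $(T\times\Gm)$-equivariant torsor on $E_{\reg}$ is trivial.
\end{lem}

\begin{proof}
Write $\beta=\sum_{\alpha\in\Delta}n_\alpha(\beta)\alpha$. The ring $\OO(E_{\reg})^T$
is the polynomial ring in the functions
\begin{equation*}
z_\beta:=y_\beta\prod_{\alpha\in\Delta}y_\alpha^{-n_\alpha(\beta)},
\qquad\beta\in\Phi^+\setminus\Delta .
\end{equation*}
The $\Gm$-degree of $z_\beta$ is $c_\beta-\sum_\alpha n_\alpha(\beta)c_\alpha$. Now
$\beta$ belongs to the root subsystem whose base is the support of $\beta$. So it is
$W$-conjugate to a simple root $\alpha$ with $n_\alpha(\beta)\geq1$, and
$c_\beta=c_\alpha$. As $\beta$ has height at least two, the degree of $z_\beta$ is
strictly negative. Hence $\OO(E_{\reg})^{T\times\Gm}=k$, and
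Lemma~\ref{lem:weights}(3) applies.
\end{proof}

\section{Correcting gradings}\label{sec:correct}

In this section $G$ is semisimple and simply connected, and $p$ is arbitrary. Let
$(R,\m)$ be the completed local ring of $\U$ at the identity. It is a normal domain,
by Theorem~\ref{thm:steinberg}(1) and excellence, and $G$ acts on it by conjugation.
The cotangent space $\m/\m^2$ is a quotient of $\g^*$, and it surjects onto the
cotangent space of each root subgroup. So it is the sum of its $T$-invariants and of
one line $L_\alpha$ of degree $\alpha$ for each $\alpha\in\Phi$.

A grading on $R$ need not have anything to do with $G$. We show that it can be
exchanged for one that does. The method is to use maximal tori in the automorphism
group of $R$, as is familiar for complex singularities \cite{HM89}.

\begin{prop}\label{prop:correct}
Suppose $R$ is quasi-homogeneous. Then $R=\prod_dA_d$ for a finitely generated normal
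graded subalgebra $A=\bigoplus_{d\geq0}A_d$ with $A_0=k$, such that:
\begin{itemize}
\item[(1)] each $A_d$ is stable under $T$;
\item[(2)] the degree $c_\alpha>0$ of the line $L_\alpha$ is a $W$-invariant function
of $\alpha$.
\end{itemize}
\end{prop}

\begin{proof}
\noindent\underline{Step 1}: Find a torus that acts on $R$ and contains the image of
$T$.

For $n\geq2$, let $\Gamma_n$ be the reduced algebraic group of $k$-algebra
automorphisms of $R/\m^n$. The images of the maps $\Gamma_N\to\Gamma_n$, for $N\geq n$,
form a descending chain of closed subgroups, which stabilizes at a subgroup $H_n$. The
maps $H_{n+1}\to H_n$ are surjective. The action of $G$ and the given grading define
compatible homomorphisms $G\to H_n$ and $\Gm\to H_n$.

Choose a maximal torus $S_2\subset H_2$ containing the image of $T$. Given $S_n$,
choose a maximal torus $S_{n+1}$ of its reduced preimage in $H_{n+1}$, again containing
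the image of $T$. A surjective homomorphism maps maximal tori onto maximal tori, so
$S_{n+1}$ maps onto $S_n$. The weights of $S_{n+1}$ on $R/\m^{n+1}$ are sums of its
weights on $\m/\m^2$, so $S_{n+1}\to GL(\m/\m^2)$ is a closed embedding. Hence
$S_{n+1}\to S_n$ is an isomorphism. Thus $S:=S_2$ acts compatibly on all the rings
$R/\m^n$, and $T$ acts through a homomorphism $T\to S$.

\bigskip
\noindent\underline{Step 2}: Average a contracting cocharacter over $W$.

The given cocharacter of $H_2$ has only positive weights on $\m/\m^2$. It is conjugate
to a cocharacter $\lambda$ of $S$, which has the same property.

For $w\in W$, let $n_w\in H_2$ be the image of a representative in $N_G(T)$. Both $S$
and $n_wSn_w^{-1}$ are maximal tori of the centralizer of $T$ in $H_2$. So there is an
element $h_w$ of this centralizer such that $g_w:=h_wn_w$ normalizes $S$. Since $h_w$
preserves the $T$-weight spaces, $g_wL_\alpha=L_{w\alpha}$. Define a cocharacter of $S$
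by
\begin{equation*}
\lambda_0(t):=\prod_{w\in W}g_w\lambda(t)g_w^{-1}.
\end{equation*}
The factors commute, and each has only positive weights on $\m/\m^2$. So the same is
true of $\lambda_0$. If $\lambda$ has weight $a_\alpha$ on $L_\alpha$, then $\lambda_0$
has weight $c_\alpha=\sum_wa_{w^{-1}\alpha}$ on $L_\alpha$, and this is $W$-invariant.

\bigskip
\noindent\underline{Step 3}: Recover the graded algebra.

The weights of $\lambda_0$ on $\m^n/\m^{n+1}$ are at least $n$. So the weight $d$ part
$A_d$ of $R/\m^n$ is independent of $n>d$, and $R=\prod_dA_d$ with $A_0=k$. The algebra
$A=\bigoplus_dA_d$ is generated by homogeneous lifts of a basis of $\m/\m^2$, and each
$A_d$ is $T$-stable because $S$ is commutative. Since $R$ is normal, $\Spec A$ is normal
at its vertex. The non-normal locus is closed and $\Gm$-stable, so it is empty.
\end{proof}

To apply this to global gradings, we need to know where the vertex is.

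\begin{prop}\label{prop:vertex}
Every action of $\Gm$ on the variety $\U$ fixes the identity.
\end{prop}

\begin{proof}
A nonconstant arc $\gamma\in\U(k[[s]])$ with $\gamma(0)=1$ has a leading term
$s^a\xi$, where $\xi$ is a nonzero tangent vector to $\U$ at $1$. It can be read off in
any closed embedding of $\U$ in a vector space. Let $C\subset\g$ consist of $0$ and all
vectors $\xi$ obtained in this way. For a closed embedding $G\subset GL_n$ the matrix
$\gamma-1$ is nilpotent, and so is its leading coefficient. Hence $C\subset\N$. The set
\begin{equation*}
\mathfrak z:=\{\zeta\in\g: C+k\zeta\subset C\}
\end{equation*}
is a $G$-submodule of $\g$, and it is contained in $C$.

We claim $\mathfrak z=0$. If $\mathfrak z$ contained the root space of $\alpha$, it
would contain that of $-\alpha$. Applying the root subgroup of $\alpha$ and taking
components of weight zero, it would contain $d\alpha^\vee(1)$, which is nonzero because
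$G$ is simply connected. So a nonzero $\mathfrak z$ meets $\Lie T$ nontrivially. This
is impossible, as $\mathfrak z$ consists of nilpotent elements.

Now suppose that an action $*$ of $\Gm$ moves the identity. Embed $\U$ equivariantly in
a representation of $\Gm$, and let $o$ be the image of the identity. The arc $(1+s)*o$
is nonconstant, with leading term $s^b\zeta$, say. Let $\gamma$ be an arc with leading
term $s^a\xi$, and let $t\in k$. By linearity of the action,
\begin{equation*}
(1+ts^a)*\gamma(s^b)-o=s^{ab}(\xi+t^b\zeta)+(\text{higher order terms}).
\end{equation*}
So $\xi+k\zeta\subset C$. The arcs $(1+ts)*o$ show that $k\zeta\subset C$. Hence
$0\neq\zeta\in\mathfrak z$, a contradiction.
\end{proof}

\section{Artin--Schreier covers}\label{sec:covers}

\subsection{The unipotent variety}

\begin{prop}\label{prop:P}
Let $G$ be semisimple and simply connected, and let $p$ be bad. There is a torsor $P$
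on $\U_{\reg}$ whose pullback to $\Spec R^+[1/x]$ is nontrivial. In particular, $P$
does not extend to $\U$.
\end{prop}

\begin{proof}
Fix $u\in U^+_{\reg}$ and let $H$ be its scheme-theoretic centralizer, so that
$\U_{\reg}=G/H$. By Theorems~\ref{thm:steinberg}(3) and \ref{thm:springer}, the
component group of $H$ surjects onto a nontrivial $p$-group, and hence onto $\Z/p$. Let
$H_1$ be the kernel of the resulting map $H\to\Z/p$. Then
\begin{equation*}
P:=G/H_1\longrightarrow G/H=\U_{\reg}
\end{equation*}
is a $G$-equivariant torsor.

The group $B$ is transitive on $U^+_{\reg}$, and its subgroup $H(k)$ is transitive on
the fibre over $u$. So $B$ is transitive on the restriction $P^+$ of $P$ to
$U^+_{\reg}$. Therefore $P^+$ is connected, and so nontrivial. As $U^+_{\reg}$ is
affine, Lemma~\ref{lem:weights}(2) shows that $P^+$ is given by $\wp(y)=f$ for some
$f\in\OO(U^+_{\reg})^T$.

Suppose $f=\wp(g)$ with $g\in R^+[1/x]$. Only finitely many monomials in the $x_\beta$
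have a given degree under $T$. So $g$ has a well-defined component $g_\chi$ in
$\OO(U^+_{\reg})$ for each character $\chi$, and the component of $g^p$ of degree zero
is $g_0^p$. Taking components of degree zero gives $f=\wp(g_0)$, which contradicts the
nontriviality of $P^+$.

Finally, any torsor on $\U$ becomes trivial over $\Spec R^+$, since $R^+$ is a complete
local ring with residue field $k$.
\end{proof}

\subsection{The nilpotent cone}

Here $G$ is any connected reductive group and $p$ is arbitrary. Let $M$ be either $\g$
or $\g^*$. The nonzero weights of $T$ on $M$ are the roots, each with multiplicity one.
Let $M^+$ be the sum of the positive weight spaces, with linear coordinates $y_\beta$.
It is stable under $B$, and the $y_\alpha$ with $\alpha\in\Delta$ are
$B$-semi-invariant. So the open set $M^+_{\reg}$ where these $y_\alpha$ are all nonzero
is also $B$-stable. Define
\begin{equation*}
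Z:=G\times^BM^+,\qquad Z_{\reg}:=G\times^BM^+_{\reg},\qquad Y:=\Spec\OO(Z).
\end{equation*}
The map $\mu:Z\to M$, $[g,m]\mapsto gm$, is proper. Its image $\N_M$ is the nilpotent
cone of $M$. The group $G\times\Gm$ acts on all of these varieties, with $\Gm$ scaling
$M$.

\begin{lem}\label{lem:Y}
$Y$ is a normal affine variety with $\OO(Y)^{\Gm}=k$, and $Z_{\reg}$ is a big open
subset of $Y$. The map $Y\to\N_M$ is finite and induces a purely inseparable extension
of function fields.
\end{lem}

\begin{proof}
Since $Z$ is smooth and $\mu$ is proper, $Y$ is normal and finite over $\N_M$. Moreover
$\OO(Y)^{\Gm}=\OO(G/B)=k$.

Suppose $m\in M^+_{\reg}$ lies in $gM^+$, and write $g\in b\dot wB$ with $b\in B$ and
$w\in W$. Then $b^{-1}m$ lies in both $M^+_{\reg}$ and $\dot wM^+$. This forces
$\Delta\subset w\Phi^+$, so $w=1$ and $g\in B$. It follows that every point of
$\mu(Z_{\reg})$ has exactly one preimage in $Z$. Hence $\mu(Z_{\reg})$ is the
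complement of the closed set $\mu(Z\setminus Z_{\reg})$, and $\mu$ is finite and
bijective over it. So $Z\to Y$ restricts to an open embedding of $Z_{\reg}$, the
extension of function fields is purely inseparable, and $\dim\N_M=2\ell$.

For $\alpha\in\Delta$, the hyperplane $M^+_\alpha:=\{y_\alpha=0\}\subset M^+$ is stable
under the minimal parabolic subgroup $P_\alpha\supset B$. Indeed, if
$\beta\in\Phi^+\setminus\{\alpha\}$, then any weight of $M$ of the form $\beta-j\alpha$
is a positive root other than $\alpha$. So $GM^+_\alpha$ is an image of
$G\times^{P_\alpha}M^+_\alpha$, which has dimension $2\ell-2$. The complement of
$Z_{\reg}$ in $Y$ is finite over the union of these sets.
\end{proof}

\begin{prop}\label{prop:extend}
Every torsor on a big open subset of $Y$ extends to $Y$.
\end{prop}

\begin{proof}
By purity and normality, it is enough to treat torsors on $Z_{\reg}$. Since
$\OO(Z_{\reg})=\OO(Y)$, the sequence \eqref{eq:AS} reduces us to showing that every
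$v\in H^1(Z_{\reg},\OO)^F$ is zero.

\bigskip
\noindent\underline{Step 1}: Represent $v$ by a torsor that is trivial on each fibre of
$Z_{\reg}\to G/B$.

For $g\in G(k)$, Lemma~\ref{lem:weights}(1) gives a torsor $Q_g$ with class $v$ that is
equivariant for $gTg^{-1}\times\Gm$. This torus preserves the fibre over $gB$. By
Lemma~\ref{lem:borel} with $c\equiv1$, the torsor $Q_g$ is trivial on that fibre. All
the $Q_g$ are $\Gm$-equivariant with the same class, and $\OO(Z_{\reg})^{\Gm}=k$. So
they are all isomorphic, by Lemma~\ref{lem:weights}(3). Hence $Q:=Q_1$ is trivial on the
fibre over every closed point.

\bigskip
\noindent\underline{Step 2}: Show that $Q$ is trivial along a section.

The part of $Z_{\reg}$ over the big cell is $U^-\times M^+_{\reg}$. Let $e\in M^+$ be a
sum of nonzero vectors of weight $\alpha$, one for each $\alpha\in\Delta$, and let
$2\rho^\vee$ be the sum of the positive coroots. The cocharacter
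$t\mapsto(2\rho^\vee(t),t^{-2})$ of $T\times\Gm$ fixes $e$. It therefore preserves
$U^-\times\{e\}$, where it acts by conjugation and has only constant invariant
functions. By Lemma~\ref{lem:weights}(3), $Q$ is trivial on $U^-\times\{e\}$.

\bigskip
\noindent\underline{Step 3}: Show that $Q$ is trivial.

Consider the map from the restriction of $Q$ to $U^-\times M^+_{\reg}$ down to $U^-$.
The set of points of $U^-$ with geometrically connected fibre is constructible
\cite[9.7.7]{EGA}. By Step 1 it contains no closed point, so it is empty. By Step 2 the
generic fibre has a point over the field $k(U^-)$. A connected scheme with a rational
point is geometrically connected, so the generic fibre must be disconnected. Thus $Q$ is
trivial over the generic point of $Z_{\reg}$. As $Z_{\reg}$ is normal, $Q$ is trivial,
and $v=0$.
\end{proof}

\section{Comparison of the two varieties}\label{sec:compare}

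Let $\widetilde G$ be the simply connected cover of $G_{\der}$, with unipotent variety
$\widetilde\U$ and nilpotent cone $\widetilde\N$. The map $\widetilde\U\to\U$ is finite,
and it is bijective by the Jordan decomposition. So
$\widetilde\U_{\perf}\cong\U_{\perf}$.

\subsection{Bad characteristic}

\begin{prop}\label{prop:bad}
If $p$ is bad, then $\U_{\perf}$ is isomorphic to neither $Y_{\perf}$ nor
$(\N_M)_{\perf}$, for $M=\g$ or $\g^*$.
\end{prop}

\begin{proof}
An isomorphism $\widetilde\U_{\perf}\cong Y_{\perf}$ would match the big open subsets of
$\widetilde\U$ and $Y$, the torsors on them, and the restriction maps. By
Proposition~\ref{prop:P} some torsor on a big open subset of $\widetilde\U$ does not
extend. By Proposition~\ref{prop:extend} there is no such torsor for $Y$.

Now suppose $\widetilde\U_{\perf}\cong(\N_M)_{\perf}$. The perfection of a normal domain
is normal, so $\OO(\N_M)_{\perf}$ is normal. By Lemma~\ref{lem:Y}, $\OO(Y)_{\perf}$ is
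integral over this ring and has the same field of fractions. So the two rings are equal,
and we are in the previous case.
\end{proof}

The same obstruction separates the Springer resolutions.

\begin{cor}
If $p$ is bad, then $G\times^BU^+$ is isomorphic to neither $G\times^B\Lie U^+$ nor the
cotangent bundle of $G/B$.
\end{cor}

\begin{proof}
The last two varieties are $Z$ for $M=\g$ and $M=\g^*$. The first is unchanged on
replacing $G$ by $\widetilde G$. It maps properly onto $\widetilde\U$, and bijectively
over the regular class by Theorem~\ref{thm:steinberg}(3). So its ring of functions is a
finite, purely inseparable extension of the normal domain $\OO(\widetilde\U)$, and has
the same perfection. Now apply Proposition~\ref{prop:bad}.
\end{proof}

\subsection{Good characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:perf}]
Proposition~\ref{prop:bad} covers bad $p$. If $p$ is good, then
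$\widetilde\U\cong\widetilde\N$ by Theorem~\ref{thm:iso}, so it suffices to recall why
$\widetilde\N\to\N$ is finite and bijective. Both varieties are images of
$G\times^B\Lie U^+$ under proper maps, so the map is finite and surjective. The kernel
of $\Lie\widetilde G\to\g$ consists of central semisimple elements. So two nilpotent
elements with the same image commute, and their difference is both nilpotent and
semisimple. Hence they are equal.
\end{proof}

The remaining case of Theorem~\ref{thm:main} is settled by Picard groups. This idea is
Cotner's \cite[Section 5.4]{Co26}, and we include a short proof of what we need.

\begin{prop}\label{prop:picard}
If $p$ is good and divides the order of $\pi_1(G_{\der})$, then $\U\not\cong\N$.
\end{prop}

\begin{proof}
Let $K$ be the identity component of $\pi_1(G_{\der})$, a nontrivial infinitesimal
diagonalizable group. Since $p$ is good, only factors of type $A$ can have centre of
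order divisible by $p$. So $K$ lies in the product of the central subgroups
$\mu_{p^a}\subset SL_n$ of those factors, where $p^a$ is the $p$-part of $n$.

By Theorem~\ref{thm:steinberg}(1), the unipotent variety of $SL_n$ is defined as a
scheme by the condition $\det(t-g)=(t-1)^n$. If $\zeta^{p^a}=1$, then
$(t-\zeta)^n=(t-1)^n$. Hence $\widetilde\U$ is stable under translation by $K$. Its
translates by the \'etale part of $\pi_1(G_{\der})$ are disjoint. Their union descends
to a reduced closed subscheme of $G_{\der}$ supported on $\U$, which must be $\U$. So
$\widetilde\U\to\U$ is a principal $K$-bundle, and
\begin{equation*}
\OO(\widetilde\U)=\bigoplus_\chi I_\chi,\qquad I_0=\OO(\U),\qquad
I_\chi I_{-\chi}=I_0,
\end{equation*}
where $\chi$ runs over the characters of $K$ and each $I_\chi$ is an invertible
$I_0$-module. In particular $\U$ is normal, because $\widetilde\U$ is.

If $\U\cong\N$, then $\U$ is a normal cone, and so has trivial Picard group
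\cite[Corollary 10.4]{Fo73}. For $\chi\neq0$, a generator of $I_\chi$ is then a
nonconstant unit on $\widetilde\U$. But $\widetilde\U\cong\widetilde\N$ is a cone, and
the units on a cone are constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:iso} with Propositions~\ref{prop:bad} and \ref{prop:picard}.
\end{proof}

\section{The singularity at the identity}\label{sec:cones}

Again let $G$ be semisimple and simply connected, and let $(R,\m)$ be the completed
local ring of $\U$ at the identity. Restriction to $U^+$ gives a $T$-equivariant
surjection $R\to R^+$.

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Theorem~\ref{thm:iso} shows that (1) implies (2). If $\U$ is a cone, then its vertex is
the only fixed point of the corresponding action of $\Gm$. By
Proposition~\ref{prop:vertex} the vertex is the identity, so (2) implies (3).

It remains to derive a contradiction when $p$ is bad and $R$ is quasi-homogeneous. Take
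$A\subset R$ and $c$ as in Proposition~\ref{prop:correct}.

\bigskip
\noindent\underline{Step 1}: Embed $U^+$ in $\Spec A$.

Lift a basis of $\m/\m^2$ to elements of $A$ that are homogeneous for $T\times\Gm$. They
generate $A$. They consist of one element $y_\beta$ of degree $(\beta,c_\beta)$ for each
$\beta\in\Phi$, and of some $T$-invariant elements.

In the maximal ideal of $R^+$, the only degrees that occur for $T$ are nonempty sums of
positive roots. So all our generators vanish in $R^+$ except the $y_\beta$ with
$\beta\in\Phi^+$. These $\ell$ elements generate the maximal ideal of $R^+$, so they form
a second system of power series coordinates. In either system, the $T$-homogeneous
elements of $R^+$ are polynomials. Hence the image of $A$ in $R^+$ is
\begin{equation*}
k[y_\beta:\beta\in\Phi^+]=k[x_\beta:\beta\in\Phi^+]=\OO(U^+).
\end{equation*}
The kernel of $A\to\OO(U^+)$ is generated by the remaining generators, so it is
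homogeneous. We have thus embedded $U^+$ in $\Spec A$ as a closed subvariety stable under
$T\times\Gm$. For $\alpha\in\Delta$, the function $y_\alpha$ on $U^+$ is a nonzero
multiple of $x_\alpha$. So $U^+_{\reg}$ is a variety $E_{\reg}$ as in
Lemma~\ref{lem:borel}.

\bigskip
\noindent\underline{Step 2}: Show that $U^+_{\reg}$ lies in the smooth locus $V$ of
$\Spec A$.

Let $\widehat V$ be the regular locus of $\Spec R$. By excellence, it is the preimage of
$V$, and also the preimage of the smooth locus of $\U$. Since $U^+_{\reg}$ lies in
$\U_{\reg}$, which is smooth, $\Spec R^+[1/x]$ maps into $\widehat V$.

Let $J\subset A$ be the ideal of the singular locus. We have just seen that
$x^n\in JR^+$ for some $n$. As $J$ is $T$-homogeneous, taking homogeneous components
gives $x^n\in J\OO(U^+)$. So $U^+_{\reg}\subset V$.

\bigskip
\noindent\underline{Step 3}: Trivialize the obstruction.

By purity, the torsor $P$ of Proposition~\ref{prop:P} extends to the smooth locus of
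$\U$. Pull it back to $\widehat V$. Since $A$ is normal, $V$ is big. So
Lemma~\ref{lem:formal} shows that this pullback is also the pullback of a
$(T\times\Gm)$-equivariant torsor $Q$ on $V$. By Steps 1 and 2 and Lemma~\ref{lem:borel},
$Q$ is trivial on $U^+_{\reg}$. The composite $\Spec R^+[1/x]\to\widehat V\to V$ factors
through $U^+_{\reg}$. Therefore $P$ is trivial on $\Spec R^+[1/x]$, which contradicts
Proposition~\ref{prop:P}.
\end{proof}

\begin{cor}
Let $G$ be semisimple and simply connected, and let $p$ be bad. Then the completed local
ring of $\U$ at the identity is not isomorphic to that of $\N$ at the origin, nor to the
completion of its own associated graded ring.
\end{cor}

\begin{proof}
Both of the latter rings are quasi-homogeneous.
\end{proof}

\end{document}
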